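\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\setlist[enumerate]{label={\rm(\alph*)}}

\begin{document}

\title{Parity and the existence of transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Latin square is a $3$-dimensional array of zeros and ones in which every line sums to $1$. Ryser conjectured that such an array has a positive diagonal whenever its order is odd. We prove the corresponding statement, in every dimension, for arrays whose weight is spread out. For each $d\ge3$ there is $\delta>0$ such that the following holds for large $n$. If $n$ is odd or $d$ is even, then every nonnegative $d$-dimensional array of order $n$, with all line sums equal to $1$ and no value above $n^{\delta-1}$, has a positive diagonal. For even $n$ and odd $d$, every exception displays Euler's parity obstruction outside a small set of hyperplanes. This proves Taranenko's conjecture for these arrays. It also proves the conjecture of Cavenagh and Mammoliti on frequency squares whenever the frequency exceeds a fixed power of the number of symbols.

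We also prove all three conjectures of Best and Wanless on counts of transversals modulo $4$. In particular, a Latin square of order divisible by $4$ has a transversal if deleting some row and column leaves an array with an odd number of transversals.

\bigskip\noindent
Keywords: Latin square, transversal, parity, polystochastic array, frequency square, permanent, perfect matching

\noindent
AMS Classifications 05B15, 05C70, 15A15, 05D15
\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{Latin square} of order $n$ is a matrix in which every row and every column is a permutation of $[n]=\{1,\dots,n\}$. Its \emph{entries} are the triples $(r,c,s)$ such that symbol $s$ lies in row $r$ and column $c$. A \emph{diagonal} takes one entry from every row and every column. A \emph{partial transversal} is a set of entries that pairwise differ in all three coordinates, and it is a \emph{transversal} if it has $n$ members. Euler showed, by adding up coordinates, that the addition table of $\Z_n$ has no transversal when $n$ is even. The main problem in the subject, posed by Ryser \cite{Rys67}, is to show that nothing goes wrong for odd orders.

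\begin{conjecture}[Ryser]\label{cj:ryser}
If $n$ is odd then each Latin square of order $n$ has a transversal.
\end{conjecture}

Montgomery \cite{Mon23} proved that for large $n$ there is always a partial transversal with $n-1$ entries. That theorem holds for both parities of $n$. The last entry, which is where parity matters, remains out of reach (see \cite{GW26} for a recent discussion).

Ryser's conjecture is believed to be a case of something more general. A \emph{line} of a $d$-dimensional array $A:[n]^d\to[0,1]$ is obtained by fixing all coordinates but one, and $A$ is \emph{polystochastic} if every line sums to $1$. The \emph{entries} of $A$ are the tuples $e$ with $A(e)>0$, and partial transversals and transversals are defined as before. Thus $A$ has a transversal precisely when its permanent is positive. Latin squares are the case in which $d=3$ and all values are $0$ or $1$. The following conjecture from \cite{Tar16} contains Conjecture~\ref{cj:ryser} and its extension to Latin hypercubes by Wanless \cite{Wan11}.

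\begin{conjecture}[Taranenko]\label{cj:tar}
Every polystochastic array of odd order or even dimension has a transversal.
\end{conjecture}

For $d=2$ this is Birkhoff's theorem, and it is also known for $n\le4$, see \cite{Tar16,PPTV}. A second generalisation concerns \emph{frequency squares} of type $F(n;\lambda_1,\dots,\lambda_k)$. These are $n\times n$ matrices in which symbol $i$ occurs $\lambda_i$ times in each row and each column. A diagonal is \emph{balanced} if it too contains each symbol $i$ exactly $\lambda_i$ times. Cavenagh and Mammoliti \cite{CM18} proposed the following and proved it for $k\le3$. The case $\lambda=1$ is Conjecture~\ref{cj:ryser}.

\begin{conjecture}[Cavenagh and Mammoliti]\label{cj:cm}
If $(k-1)\lambda$ is even then every frequency square of type $F(k\lambda;\lambda,\dots,\lambda)$ has a balanced diagonal.
\end{conjecture}

Our main result, Theorem~\ref{t:main}, proves Conjecture~\ref{cj:tar} for each $d\ge3$ and all large $n$, for \emph{diffuse} arrays. By this we mean that no value exceeds $n^{\delta-1}$, where $\delta=10^{-5}d^{-2}$. The theorem also describes the diffuse arrays of even order and odd dimension that have no transversal. It implies Conjecture~\ref{cj:cm} for $\lambda\ge k^C$, where $C$ is an absolute constant. It also gives perfect matchings in $d$-partite hypergraphs with constant codegree at least $n^{1-\delta}$, whereas a mere lower bound on codegrees has to be about $n/2$, see \cite{AGS09}. Latin squares themselves are not diffuse, and we do not prove Conjecture~\ref{cj:ryser}.

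In \S\ref{s:complete} we attach to a diffuse array an abelian group $G$ and a small set $B$ of exceptional hyperplanes. We show that a small partial transversal covering $B$ can be completed as soon as it satisfies one equation in $G$. Here we follow the theory of divisibility barriers of Keevash, Knox and Mycroft \cite{KM15,KKM15} and the lattice-based absorbing method of Han \cite{Han17}. The idea of building an addition out of small switches appears in \cite{Mon23}. These methods do not tell us whether the equation can be solved. In \S\ref{s:diffuse} we solve it. The line sums force the exceptional hyperplanes to compensate almost exactly for any imbalance in the rest of the array. Kneser's theorem then shows that they offer enough freedom unless Euler's obstruction is present.

Parity also constrains the number of transversals. Balasubramanian \cite{Bal90} showed that this number is even for Latin squares of even order, and Akbari and Alipour \cite{AA04} treated other diagonals. Best and Wanless \cite{BW20}, motivated by the prospect of proving existence through congruences, obtained results modulo $4$ and made three conjectures. In \S\ref{s:mod4}, which can be read independently, we prove all three.

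We will use three known results. The first is Kneser's theorem (see \cite{Nat96}). The second is the Steinitz lemma in the form given in \cite{GS80}. The third is a special case of \cite[Theorem~1.2]{EGJ20}.

\begin{theorem}\label{t:kneser}
Let $P_1,\dots,P_t$ be nonempty subsets of a finite abelian group, and let $H$ be the stabiliser of $P_1+\dots+P_t$. Then $|P_1+\dots+P_t|\ge\sum_i|P_i+H|-(t-1)|H|$.
\end{theorem}

\begin{theorem}\label{t:steinitz}
In a normed space of dimension $l$, vectors of norm at most $1$ that sum to zero can be ordered so that every partial sum has norm at most $l$.
\end{theorem}

\begin{theorem}\label{t:egj}
Let $d\ge2$ and $\eta=1/(100d^2)$, and let $\Delta$ be large in terms of $d$. Take a $d$-uniform hypergraph with at most $\exp(\Delta^{\eta^2})$ edges, in which each vertex lies in at most $\Delta$ edges and each pair of vertices in at most $\Delta^{1/2}$ edges. Let $\mathcal T$ be a family of at most $\exp(\Delta^{\eta^2})$ sets of edges, each of size at least $\Delta^{3/2}$. Then some matching contains at least $(1-\Delta^{-\eta})|T|/\Delta$ edges of every $T\in\mathcal T$.
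\end{theorem}

We write $\ee_i$ for a standard basis vector, $\one$ for the all-ones vector, and $\|\cdot\|$ for the sum of the absolute values of the coordinates.

\section{Completing partial transversals of diffuse arrays}\label{s:complete}

In this section and the next we fix $d\ge3$, put $\delta=10^{-5}d^{-2}$, and assume that $n$ is large in terms of $d$. Implied constants depend only on $d$. We put $m=\lceil n^\delta\rceil$, so that $m$ is large too. Throughout, $A$ is a polystochastic array of order $n$ and dimension $d$ with all values at most $m/n$.

Let $V_1,\dots,V_d$ be disjoint copies of $[n]$ that index the coordinates. We call them \emph{parts}, and call the elements of their union $V$ \emph{vertices}. A \emph{tuple} has one vertex in each part. We write it as $(x,v)$, where $x\in V_1\times\dots\times V_{d-1}$ is a \emph{cell} and $v\in V_d$ is a \emph{symbol}. For $U\subseteq V_d$ put $A(x,U)=\sum_{v\in U}A(x,v)$. The set of vertices covered by a partial transversal $M$ is $V(M)$.

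All probabilities of sets of entries refer to the distribution $\Pr(e)=A(e)/n^{d-1}$. Any $d-1$ coordinates of a random entry are independent and uniform. In particular, it contains a given vertex with probability $1/n$, and two given vertices from different parts with probability $1/n^2$.

\begin{lemma}\label{l:nibble}
Let $\epsilon=1/(300d^2)$. Let $\mathcal T$ be a family of at most $n^{d+1}$ sets of entries, each of probability at least $n^{-1/10}$. Then there is a partial transversal $M$ with $|M\cap T|\ge(1-n^{-\epsilon})n\Pr(T)$ for all $T\in\mathcal T$.
\end{lemma}

\begin{proof}
Keep each entry $e$ independently with probability $n^{3/2}\Pr(e)\le1$. The expected number of kept entries is $n^{1/2}$ through each vertex, and at most $n^{-1/2}$ through each pair. Put $\Delta=(1+n^{-1/5})n^{1/2}$. By Chernoff's inequality there is an outcome in which these numbers are all at most $\Delta$ and $\Delta^{1/2}$ respectively, and each $T\in\mathcal T$ keeps at least $(1-n^{-1/5})n^{3/2}\Pr(T)$ entries. Apply Theorem~\ref{t:egj} to the kept entries.
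\end{proof}

Our first task is to sort the symbols into a few classes, within which they can stand in for one another. For sets of symbols $U,U'$ define
\[
q(U,U')=n^{2-d}\sum_{y}A(y,U)A(y,U'),
\]
where $y$ runs over all cells. This is symmetric and additive in each argument, and it satisfies $q(U,V_d)=|U|$ and $q(U,U')\le|U||U'|m/n$.

\begin{lemma}\label{l:partition}
There is a partition $S_1,\dots,S_l$ of $V_d$, with $l\le2m$, such that for every $a\in[l]$:
\begin{enumerate}
\item $|S_a|\ge n/(2m)$ and $q(S_a,V_d\setminus S_a)\le n/m^5$;
\item $q(U,S_a\setminus U)\ge n/m^8$ whenever $U\subseteq S_a$ and both $U$ and $S_a\setminus U$ have size at least $n/m^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with one class and, as long as some class violates (b), split it accordingly. All classes have size at least $n/m^3$, so there are fewer than $m^3$ splits. Hence $q(S_a,V_d\setminus S_a)\le n/m^5$ at the end. It follows that $|S_a|-n/m^5\le q(S_a,S_a)\le|S_a|^2m/n$. Dividing by $|S_a|$ gives $|S_a|m/n\ge1-m^{-2}$. This proves (a) and the bound on $l$.
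\end{proof}

Fix this partition and call the elements of $[l]$ \emph{colours}. The colour $\gamma(v)$ of a symbol $v$ is a choice of $a$ that maximises $q(v,S_a)$, so $q(v,S_{\gamma(v)})\ge1/(2m)$. By Lemma~\ref{l:partition}(a), at most $2n/m^5$ symbols of $S_a$ have a colour other than $a$. Thus
\begin{equation}\label{e:colours}
\text{each colour belongs to at least $n/(3m)$ symbols.}
\end{equation}
A cell $x$ \emph{admits} colour $a$ if $A(x,S_a)\ge1/(4m)$. Every cell admits at least one colour.

\begin{lemma}\label{l:exchange}
For a cell $x$ and colours $a,a'$, let $T(x,a,a')$ be the set of entries $(x',v')$ such that $(x'_1,x_2,\dots,x_{d-1})$ admits $a$ and $(x_1,x'_2,\dots,x'_{d-1})$ admits $a'$. Then $\Pr(T(x,a,a'))\ge1/(16m^2)$.
\end{lemma}

\begin{proof}
As one coordinate of a cell $y$ varies, the mean of $A(y,S_a)$ is $|S_a|/n\ge1/(2m)$. Since $A(y,S_a)\le1$, a proportion at least $1/(4m)$ of these cells admit $a$. The same holds for $a'$. Now $x'$ is uniform, and the two conditions depend on disjoint nonempty sets of its coordinates.
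\end{proof}

The next lemma will supply many short augmenting paths from a cell to a symbol of a colour that it admits.

\begin{lemma}\label{l:route}
For each symbol $u$ there are sets of cells $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_{m^9}$ such that:
\begin{enumerate}
\item $Y_0=\{y:A(y,u)>0\}$, and $Y_{m^9}$ contains every cell that admits $\gamma(u)$;
\item if $j\ge1$ and $x\in Y_j\setminus Y_{j-1}$, then the set $T(u,x)$ of entries $(y,v)$ with $y\in Y_{j-1}$ and $A(x,v)>0$ has probability at least $m^{-19}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\gamma(u)$ and $\eta=m^{-9}$. For a set $Y$ of cells let $p(v,Y)=n^{2-d}\sum_{y\in Y}A(y,v)$, which is at most $1$. Define $Y_0$ as in (a), and for $j\ge1$ let
\[
U_j=\{v\in S_a:p(v,Y_{j-1})\ge\eta\},\qquad Y_j=Y_{j-1}\cup\{x:A(x,U_j)\ge\eta\}.
\]
If $x\in Y_j\setminus Y_{j-1}$ then $A(x,v)>0$ for at least $\eta n/m$ symbols $v\in U_j$. Each of them contributes at least $\eta/n$ to $\Pr(T(u,x))$. This proves (b).

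The sets $U_j$ increase with $j$. We have $|U_1|\ge n/m^3$, because
\[
\frac1{2m}\le q(u,S_a)\le\frac mn\sum_{v\in S_a}p(v,Y_0)\le\frac mn\big(|U_1|+\eta n\big).
\]
If $v\in S_a\setminus U_{j+1}$ then $q(v,U_j)\le p(v,Y_j)+\eta\le2\eta$. Therefore
\[
q(S_a\setminus U_j,U_j)\le|U_{j+1}\setminus U_j|+2\eta n.
\]
By Lemma~\ref{l:partition}(b), it follows that $|U_{j+1}\setminus U_j|\ge n/m^9$ for as long as $|S_a\setminus U_j|\ge n/m^3$. So $|S_a\setminus U_j|<n/m^3$ for some $j\le m^9$. For this $j$, any cell $x$ that admits $a$ has $A(x,U_j)\ge1/(4m)-1/m^2\ge\eta$, and so lies in $Y_j$.
\end{proof}

We will work with provisional solutions, in which some cells have been promised a colour but not yet a symbol.

\begin{defi}
A \emph{block} is a set of vertices that meets all parts equally. A \emph{filling} of a block is a partition of it into tuples, each of which is declared to be settled or pending and is given a colour. A \emph{settled} tuple $(x,v)$ must be an entry, and its colour is $\gamma(v)$. The colour of a \emph{pending} tuple $(x,v)$ may be any colour that $x$ admits. The \emph{surplus} of the filling is the sum of $\ee_a-\ee_{\gamma(v)}$ over its tuples $(x,v)$, where $a$ is the colour of the tuple.

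A \emph{switch} is a block with one or two vertices in each part, together with an ordered pair of fillings of it. Its \emph{type} is the second surplus minus the first.
\end{defi}

Every block has a filling, and every surplus lies in the lattice $\Z^l_0$ of integer vectors with coordinate sum zero. Types have the form $\ee_a+\ee_{a'}-\ee_b-\ee_{b'}$, so there are at most $16m^4$ of them. For $X\subseteq V$, let $\Xi(X)$ be the set of types of switches that avoid $X$. This set is closed under negation. Let $\Lambda(X)$ be the lattice that it generates.

\begin{lemma}\label{l:lattice}
Suppose that $|X|\le n^{1/10}$.
\begin{enumerate}
\item Every coset of $\Lambda(X)$ in $\Z_0^l$ contains a vector $\ee_a-\ee_1$. In particular, the index is at most $2m$.
\item If $\ee_a-\ee_b\in\Lambda(X)$ then $\ee_a-\ee_b$ is a sum of at most $m^3$ members of $\Xi(X)$, with repetition allowed.
\end{enumerate}
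\end{lemma}

\begin{proof}
Let $a,a',b$ be any colours. By \eqref{e:colours} there is an entry $(x,v)$ avoiding $X$ with $\gamma(v)=b$. By Lemma~\ref{l:exchange} there is an entry $(x',v')\in T(x,a,a')$ that avoids both $X$ and $(x,v)$. Exchanging their first coordinates turns these two settled tuples into pending tuples of colours $a$ and $a'$. Hence $\ee_a+\ee_{a'}-\ee_b-\ee_{b'}\in\Xi(X)$, where $b'=\gamma(v')$.

Suppose that $\zeta\in\Z^l$ has coordinate sum $1$ and is not a basis vector. Then there are $a,a',b$ with $\|\zeta-\ee_a-\ee_{a'}+\ee_b\|=\|\zeta\|-3$. Subtracting the type just found lowers $\|\zeta\|$ by at least $2$. So any $\zeta$ with coordinate sum $1$ can be reduced to a basis vector by subtracting at most $\|\zeta\|/2$ members of $\Xi(X)$. This gives (a).

For (b), write $\ee_a-\ee_b=\xi_1+\dots+\xi_t$ with $\xi_i\in\Xi(X)$. Apply Theorem~\ref{t:steinitz} to $\xi_1,\dots,\xi_t,\ee_b-\ee_a$, and rotate the order so that $\ee_b-\ee_a$ comes last. We may thus assume that each $\zeta_i=\ee_b+\xi_1+\dots+\xi_i$ has norm at most $8l+1$. Reduce $\zeta_i$ to a basis vector $\ee_{a_i}$ in at most $4l$ steps, with $a_0=b$ and $a_t=a$. Then $\ee_{a_i}-\ee_{a_{i-1}}$ is a sum of at most $8l+1$ members of $\Xi(X)$. The walk $a_0,\dots,a_t$ on $[l]$ contains a path from $b$ to $a$ with fewer than $l$ steps, and $l(8l+1)\le m^3$.
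\end{proof}

A similar use of the Steinitz lemma is made in \cite{EW20}. Next we discard the switches that depend on a small set of vertices.

\begin{lemma}\label{l:stable}
There is a set $B\subseteq V$, with $d|B|+m^8\le n^{1/10}$, such that $\Lambda(X)=\Lambda(B)$ whenever $B\subseteq X$ and $|X|\le d|B|+m^8$.
\end{lemma}

\begin{proof}
Start with $B=\emptyset$, and replace $B$ by $X$ whenever $X$ violates the conclusion. After $j$ replacements we have $|B|\le m^8(d^j-1)/(d-1)$, and $\Lambda(B)$ has index at least $2^j$. For $j\le\log_2(2m)+1$, the bound on $|B|$ is at most $d^2m^{8+\log_2d}\le n^{1/10}$. By Lemma~\ref{l:lattice}(a), the process therefore stops after at most $\log_2(2m)$ replacements. The bound for the next value of $j$ gives $d|B|+m^8\le n^{1/10}$.
\end{proof}

Fix such a set $B$. Let $G=\Z^l_0/\Lambda(B)$, and let $g_a\in G$ be the class of $\ee_a-\ee_1$. Every element of $G$ is one of the $g_a$, so $|G|\le2m$.

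\begin{lemma}\label{l:labels}
There is a labelling $\chi:V\setminus B\to G$, with $\chi(v)=-g_{\gamma(v)}$ for symbols $v$, that has the following property. For any block $W$ avoiding $B$, the surplus of any filling of $W$ has class $\sum_{v\in W}\chi(v)$. In particular, the labels on any entry that avoids $B$ sum to zero.
\end{lemma}

\begin{proof}
Every switch that avoids $B$ has its type in $\Lambda(B)$. Let $x$ be a cell avoiding $B$. Switches with one tuple show that $\psi(x)=g_a$ does not depend on the choice of a colour $a$ admitted by $x$. They also show that $\psi(x)=g_{\gamma(v)}$ for every entry $(x,v)$ avoiding $B$.

Switches with two tuples show that $\psi(x)+\psi(x')$ is unchanged when two disjoint cells exchange their $i$th coordinates. So replacing $p$ by $p'$ in coordinate $i$ has the same effect on $\psi$ for any two disjoint choices of the other coordinates. Any two choices are both disjoint from some third, so the effect depends only on $p$ and $p'$. Hence $\psi(x)=\sum_{i<d}\chi(x_i)$ for suitable labels $\chi(x_i)$. Each tuple $(x,v)$ of a filling now contributes $\psi(x)+\chi(v)$ to the class of the surplus, as required.
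\end{proof}

We can now show that these labels are the only obstacle to completing a partial transversal that covers $B$.

\begin{theorem}\label{t:complete}
Let $M_0$ be a partial transversal with $|M_0|\le|B|$ and $B\subseteq V(M_0)$. If the labels on $V\setminus V(M_0)$ sum to zero, then $M_0$ extends to a transversal.
\end{theorem}

\begin{proof}
Choose a family $\mathcal F$ of disjoint switches avoiding $V(M_0)$, maximal subject to having at most $m^3$ of each type. Let $X$ consist of $V(M_0)$ and the vertices of these switches. Then $|X|\le d|B|+32dm^7\le d|B|+m^8$, so $\Lambda(X)=\Lambda(B)$. By maximality, $\mathcal F$ contains $m^3$ switches of every type in $\Xi(X)$.

Let $\mathcal T$ consist of the set of all entries, the $l$ sets of entries whose symbol has a given colour, and all the sets $T(x,a,a')$ and $T(u,x)$. Each has probability at least $m^{-19}$. Take the partial transversal given by Lemma~\ref{l:nibble}, delete its entries that meet $X$, and call the result $M$. Then $t=n-|M|$ is at most $2n^{1-\epsilon}$, and
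\begin{equation}\label{e:rich}
|M\cap T|\ge n/m^{20}\quad\text{for all }T\in\mathcal T.
\end{equation}
We will repeatedly pick an unused entry of $M$ from a prescribed $T\in\mathcal T$. In all there will be at most $2t+3tm^9$ picks. This is less than $n/m^{20}$ because $m^{30}\le n^\epsilon$, so \eqref{e:rich} makes every pick possible.

Fill the block $V\setminus V(M_0)$ as follows. Make the entries of $M$ settled, give each switch of $\mathcal F$ its first filling, and fill the remaining vertices arbitrarily. At most $t$ tuples lie outside $M$, so the surplus $\xi$ has $\|\xi\|\le2t$. By Lemma~\ref{l:labels}, this filling and all later ones have their surplus in $\Lambda(B)$.

Suppose that $\|\xi\|\ge4$. Choose $a,a',b$ with $\|\xi+\ee_a+\ee_{a'}-\ee_b\|=\|\xi\|-3$. Pick $(x,v)\in M$ with $\gamma(v)=b$, and then pick $(x',v')\in M\cap T(x,a,a')$. Exchange their first coordinates to obtain pending tuples of colours $a$ and $a'$. This lowers $\|\xi\|$ by at least $2$. After at most $t$ such steps we have $\xi=\ee_b-\ee_a$ for some colours $a,b$, possibly equal. By Lemma~\ref{l:lattice}(b), $-\xi$ is a sum of at most $m^3$ members of $\Xi(X)$. Changing the corresponding switches of $\mathcal F$ to their second fillings makes the surplus zero.

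There are now at most $3t$ pending tuples. As the surplus is zero, we can pair off their cells with their symbols so that in each pair $(x,u)$ the cell $x$ admits $\gamma(u)$. For each pair in turn, take the sets $Y_j$ that Lemma~\ref{l:route} gives for $u$, and put $y_0=x$. While $y_i\notin Y_0$, pick $(y_{i+1},v_{i+1})\in M\cap T(u,y_i)$. The least $j$ with $y_i\in Y_j$ falls at each step, so $y_k\in Y_0$ for some $k\le m^9$. Replace the $k$ entries just picked by
\[
(y_0,v_1),\ (y_1,v_2),\ \dots,\ (y_{k-1},v_k),\ (y_k,u).
\]
These are entries, and they cover the same vertices together with $x$ and $u$. Once all pairs have been treated, $V\setminus V(M_0)$ is partitioned into entries.
\end{proof}

\section{Transversals of diffuse arrays}\label{s:diffuse}

It remains to find the partial transversal $M_0$ required by Theorem~\ref{t:complete}. A vertex of $B$ has no label of its own, but an entry through it can make it behave as if it had one. For $w\in B$ and $g\in G$, condition the random entry to contain $w$. Let $\mu_w(g)$ be the probability that its other vertices all lie outside $B$ and have labels summing to $-g$. Then
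\begin{equation}\label{e:mass}
1-|B|/n\le\sum_{g\in G}\mu_w(g)\le1.
\end{equation}
For $v\notin B$, let $\mu_v$ be the point mass at $\chi(v)$.

The next lemma is where the exact line sums are most important. What matters is that its error term is much smaller than $1$.

\begin{lemma}\label{l:equi}
For all $i\in[d]$ and $g\in G$ we have $\sum_{v\in V_i}\mu_v(g)=n/|G|+O(n^{-3/5})$.
\end{lemma}

\begin{proof}
Put $\beta=n^{1/10}$, so that $|B|\le\beta$ and $m\le\beta$. Let $u_i(g)$ be the number of vertices of $V_i\setminus B$ with label $g$, and let $f_i=\sum_{w\in B\cap V_i}\mu_w$. We must estimate $u_i+f_i$.

Let $\mathcal E$ be the event that the $d-1$ vertices of the random entry outside $V_i$ avoid $B$ and have labels summing to $-g$. These vertices are independent and uniform, so
\[
n\Pr(\mathcal E)=n^{2-d}\sum\prod_{j\ne i}u_j(h_j),
\]
where the sum is over all $(h_j)_{j\ne i}$ that add up to $-g$. The entries in $\mathcal E$ whose $i$th vertex lies in $B$ have probability $f_i(g)/n$. By Lemma~\ref{l:labels}, the other entries in $\mathcal E$ are exactly those that avoid $B$ and have label $g$ on their $i$th vertex. By pairwise independence and inclusion-exclusion, these have probability
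\[
\frac{u_i(g)}{n}\Big(1-\frac{|B\setminus V_i|}{n}\Big)+O(\beta^2/n^2).
\]
Let $\phi$ be a nontrivial character of $G$, and write $\hat f=\sum_gf(g)\phi(g)$. Equating the two expressions for $n\Pr(\mathcal E)$ and summing against $\phi$ gives
\begin{equation}\label{e:fourier}
\Big(1-\frac{|B\setminus V_i|}{n}\Big)\hat u_i+\hat f_i=n^{2-d}\prod_{j\ne i}\overline{\hat u_j}+O(m\beta^2/n).
\end{equation}
Put $\rho_j=|\hat u_j|/n\le1$ and $\rho=\max_j\rho_j$. Since $|\hat f_i|\le\beta$, we deduce that
\begin{equation}\label{e:rho}
\rho_i\le\prod_{j\ne i}\rho_j+O(\beta/n).
\end{equation}
Every element of $G$ equals $-g_a$ for some colour $a$, so $u_d(g)\ge n/(4m)$ for all $g$, by \eqref{e:colours}. As $\sum_g\phi(g)=0$ and $|G|\ge2$, this gives $\rho_d\le1-1/(2m)$. Hence $\rho\le1-1/(3m)$, by \eqref{e:rho}. But \eqref{e:rho} also gives $\rho\le\rho^2+O(\beta/n)$, so $\rho=O(m\beta/n)$. Substituting this into \eqref{e:fourier} yields
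\[
\hat u_i+\hat f_i=O(m^2\beta^2/n)=O(n^{-3/5}).
\]
For the trivial character, \eqref{e:mass} gives $\sum_g(u_i+f_i)(g)=n+O(\beta^2/n)$. The lemma follows by Fourier inversion.
\end{proof}

The parities of $n$ and $d$ enter only through the following lemma.

\begin{lemma}\label{l:zerosum}
For each $v\in V$, let $\nu_v$ be a probability distribution on $G$ with support $P_v$. Suppose that
\begin{equation}\label{e:near}
\Big|\sum_{v\in V_i}\nu_v(C)-\frac{n|C|}{|G|}\Big|<\frac1{|G|}\qquad\text{for all $i\in[d]$ and $C\subseteq G$}.
\end{equation}
Let $H$ be the stabiliser of $\Sigma=\sum_{v\in V}P_v$, and let $h=|G/H|$. Then $h$ divides $n$, and we can choose one element from each $P_v$ so that, within each part, every coset of $H$ is chosen $n/h$ times. Moreover, $0\in\Sigma$ unless $d$ and $n/h$ are both odd and $G/H$ has a nontrivial cyclic Sylow $2$-subgroup.
\end{lemma}

\begin{proof}
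Let $k_v$ be the number of cosets of $H$ that meet $P_v$. Theorem~\ref{t:kneser} gives
\begin{equation}\label{e:kn}
\sum_{v\in V}(k_v-1)\le h-1.
\end{equation}
Suppose that $h$ does not divide $n$. Then $n/h$ is at distance at least $1/|G|$ from every integer. By \eqref{e:near}, $\sum_{v\in V_i}\nu_v(C)$ is not an integer for any coset $C$ and any $i$. So in each part, every coset meets some $P_v$ with $k_v\ge2$. Since $k_v-1\ge k_v/2$ for such $v$, each part contributes at least $h/2$ to the left side of \eqref{e:kn}. This is a contradiction.

Thus $n/h$ is an integer. If $C$ is a union of $j$ cosets, then \eqref{e:near} shows that at most $jn/h$ vertices $v\in V_i$ have $P_v\subseteq C$. Hall's theorem now provides the required choice. The chosen elements add up to $d(n/h)\theta$ in $G/H$, where $\theta$ is the sum of all elements of $G/H$. Pairing elements with their negatives shows that $2\theta=0$, and that $\theta=0$ unless the Sylow $2$-subgroup of $G/H$ is nontrivial and cyclic. Finally, if $d(n/h)\theta=0$ then $\Sigma$ meets $H$. As $\Sigma$ is a union of cosets of $H$, it then contains $0$.
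\end{proof}

We are ready for our main result.

\begin{theorem}\label{t:main}
Let $d\ge3$ and $\delta=10^{-5}d^{-2}$, and let $n$ be sufficiently large in terms of $d$. Let $A$ be a polystochastic array of dimension $d$ and order $n$, with no value greater than $n^{\delta-1}$. If $n$ is odd or $d$ is even, then $A$ has a transversal.

More precisely, suppose that $A$ has no transversal. Then $d$ is odd, and there is an abelian group $\Gamma$ of order at most $2\lceil n^\delta\rceil$ such that:
\begin{enumerate}
\item $\Gamma$ has a nontrivial cyclic Sylow $2$-subgroup and $n/|\Gamma|$ is an odd integer;
\item the vertices can be labelled by $\Gamma$, using each element equally often in each part, so that the labels sum to zero on every entry that avoids a certain set $B$ of at most $n^{1/10}$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B$, $G$, $\chi$ and $\mu_v$ as above. For $v\notin B$ put $\nu_v=\mu_v$. For $w\in B$, obtain a probability distribution $\nu_w$ from $\mu_w$ by discarding the values below $n^{-1/2}$ and rescaling. By \eqref{e:mass}, $\|\nu_w-\mu_w\|=O(n^{-2/5})$. Together with Lemma~\ref{l:equi}, this shows that the left side of \eqref{e:near} is $O(n^{-3/10})$. Since $|G|\le2m$, Lemma~\ref{l:zerosum} applies.

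Suppose that $0\in\Sigma$. Then there are $h_w\in G$, for $w\in B$, with $\mu_w(h_w)\ge n^{-1/2}$ and
\begin{equation}\label{e:zero}
\sum_{v\notin B}\chi(v)+\sum_{w\in B}h_w=0.
\end{equation}
For each $w\in B$ in turn, choose an entry through $w$ whose other vertices lie outside $B$ and have labels summing to $-h_w$. We can keep these entries disjoint, since the earlier choices exclude conditional probability at most $d|B|/n<n^{-1/2}$. They form a partial transversal $M_0$ covering $B$. The sum of the labels on $V\setminus V(M_0)$ is the left side of \eqref{e:zero}. So $A$ has a transversal, by Theorem~\ref{t:complete}.

If $0\notin\Sigma$ then $d$ is odd and $\Gamma=G/H$ satisfies (a). Label each vertex by the coset chosen for it in Lemma~\ref{l:zerosum}. Outside $B$ this labelling is $\chi$ modulo $H$, so (b) follows from Lemma~\ref{l:labels}. Note that (a) forces $n$ to be even.
\end{proof}

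\begin{exam}
The exceptional case does occur. Let $d$ be odd and let $\Gamma$ satisfy (a). Label each part evenly by $\Gamma$. Put $A(e)=|\Gamma|/n$ if the labels on $e$ sum to zero, and $A(e)=0$ otherwise. Then $A$ is polystochastic, and it is diffuse if $|\Gamma|\le n^\delta$. The labels on $V$ add up to the involution of $\Gamma$, so there is no transversal. This is Euler's argument.
\end{exam}

Giving each edge of a hypergraph the value $1/k$ yields our first corollary. The same statement with $d=3$ and $k=1$ would be Ryser's conjecture for large orders.

\begin{coro}\label{c:hyper}
Let $d$, $\delta$ and $n$ be as in Theorem~$\ref{t:main}$, with $n$ odd or $d$ even. Take a $d$-partite $d$-uniform hypergraph with parts of size $n$, in which any $d-1$ vertices from distinct parts lie in exactly $k$ edges. If $k\ge n^{1-\delta}$ then it has a perfect matching.
\end{coro}

\begin{coro}\label{c:freq}
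There are absolute constants $\delta>0$ and $C$ with the following properties.
\begin{enumerate}
\item If $n$ is large and odd, and $\lambda_i\ge n^{1-\delta}$ for all $i$, then every frequency square of type $F(n;\lambda_1,\dots,\lambda_k)$ has a balanced diagonal.
\item Conjecture~$\ref{cj:cm}$ holds whenever $\lambda\ge k^C$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $V_3$ consist of $\lambda_i$ copies of each symbol $i$. Put $A(r,c,s)=1/\lambda_i$ if cell $(r,c)$ contains $i$ and $s$ is a copy of $i$, and put $A(r,c,s)=0$ otherwise. Then $A$ is polystochastic, and each of its transversals gives a balanced diagonal. So (a) follows from Theorem~\ref{t:main} with $d=3$.

In (b) we may assume that $k\ge2$. If $C$ is large enough then $n=k\lambda$ is large and $\lambda\ge n^{1-\delta}$. If $\lambda$ is odd then so is $k$, and (a) applies. Suppose that $\lambda$ is even and $A$ has no transversal, and take $\Gamma$ and $B$ from Theorem~\ref{t:main}. Each symbol occurs in a cell that avoids $B$, so all of its copies outside $B$ have the same label. Let $j$ be the number of symbols for which this label is $0$. Then $\big|j\lambda-n/|\Gamma|\big|\le|B|$, and hence $\big|j|\Gamma|-k\big|\le|B||\Gamma|/\lambda<1$. Thus $n/|\Gamma|=j\lambda$ is even, a contradiction.
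\end{proof}

Part (a) applies to every Latin square of large odd order. However we partition its symbols into classes of size at least $n^{1-\delta}$, some diagonal meets each class exactly as often as a transversal would. The cyclic group tables show that this fails for even orders.

\section{Counting transversals modulo 4}\label{s:mod4}

In this section $L$ is a Latin square of order $n\ge2$, and we reuse some letters from earlier sections. As in \cite{BW20}, $E_i$ is the number of diagonals with exactly $i$ distinct symbols, and $N_r$ is the number of diagonals with $n-1$ symbols whose repeated symbol appears in row $r$. Also $t_{rc}$ is the number of partial transversals with $n-1$ entries that miss row $r$ and column $c$. Restoring the missing cell shows that $\sum_ct_{rc}=E_n+N_r$.

Let $M=M(z_1,\dots,z_n)$ be the matrix obtained from $L$ by replacing each symbol $s$ by $z_s$. For $S\subseteq[n]$ we write $f(S)$ for the value of $f$ at the indicator vector $\one_S$, and $\bar S$ for the complement of $S$. Put $R_i=\sum_{|S|=i}\per M(S)$. By inclusion-exclusion (see \cite{AA04}),
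\begin{equation}\label{e:Ei}
E_i=\sum_{S\subseteq[n]}(-1)^{i-|S|}\binom{n-|S|}{n-i}\per M(S).
\end{equation}
Similarly, if $f$ has degree at most $k$, then $\sum_{S\subseteq[k]}(-1)^{k-|S|}f(S)$ is its coefficient of $z_1\cdots z_k$. We write $[f]$ for the coefficient of $z_1\cdots z_n$.

Any $n$ triples that pairwise differ in every coordinate define permutations from rows to columns, from columns to symbols, and from symbols to rows. Their signs $\epsilon_1,\epsilon_2,\epsilon_3$ have product $1$, so
\begin{equation}\label{e:signs}
1+\epsilon_1+\epsilon_2+\epsilon_3\equiv0\bmod4.
\end{equation}
This observation is the basis of the proof in \cite{BW20} that $4$ divides $E_n$ when $n\equiv2\bmod4$. It divides transversals into four \emph{types}, according to their signs. Let $E^{(i)}$ be the sum of $\epsilon_i$ over all transversals. The three conjectures of \cite{BW20} are as follows.

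\begin{conjecture}[Best and Wanless]\label{cj:bw}
The following hold for all rows $r,r'$ and columns $c,c'$.
\begin{enumerate}
\item If $n$ is even then $E_n\equiv E^{(1)}\bmod4$, and the numbers of transversals of the four types all have the same parity.
\item $t_{rc}+t_{r'c}+t_{rc'}+t_{r'c'}\equiv0\bmod4$.
\item If $n$ is even then $E_{n-1}\equiv N_r\equiv2t_{r'c}\bmod4$. If $4$ divides $n$ then these numbers are also congruent to $E_n$ and $2E_{n-2}$, while $\sum_{i\text{ odd}}R_i\equiv0$ and $\sum_{i\text{ even}}R_i\equiv E_n\bmod4$.
\end{enumerate}
\end{conjecture}

Our approach is to apply \eqref{e:signs} to partial transversals as well. Let $t(r,c,s)$ count the partial transversals with $n-1$ entries that miss row $r$, column $c$ and symbol $s$. We give each of them three signs by adjoining the triple $(r,c,s)$. For $\alpha,\beta,\gamma\in\Z^n$ put
\[
D_0(\alpha,\beta,\gamma)=\sum_{r,c,s}t(r,c,s)\alpha_r\beta_c\gamma_s,
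\]
and for $i=1,2,3$ define $D_i$ in the same way, but counting each partial transversal with weight $\epsilon_i$. Then $D_0+D_1+D_2+D_3\equiv0\bmod4$. Also
\[
D_1(\alpha,\beta,\gamma)=\big[(\gamma\cdot z)\,\beta^T\adj(M)\,\alpha\big].
\]
Permuting the coordinates of the entries of $L$ gives its \emph{conjugates}. The forms $D_2$ and $D_3$ are $D_1$ for the two cyclic conjugates, with the arguments permuted accordingly.

All line sums of $M$ equal $\sigma=z_1+\dots+z_n$. So $M$ restricts to a linear map $K$ on the vectors with coordinate sum zero, and $\det M=\sigma Q$, where $Q=\det K$ is an integer polynomial of degree $n-1$ (compare \cite{New78}). It follows that $\adj(M)\one=Q\one$ and $\one^T\adj(M)=Q\one^T$. Hence
\begin{equation}\label{e:D1}
D_1(\alpha,\one,\gamma)=D_1(\one,\alpha,\gamma)=(\alpha\cdot\one)\big[(\gamma\cdot z)Q\big],\qquad E^{(1)}=[\sigma Q].
\end{equation}
The all-ones matrix $J$ annihilates vectors with sum zero, so $K(\bar S)=-K(S)$. If $n$ and $|S|$ are both even then, modulo $2$, the vector $\one$ has sum zero and lies in the kernel of $K(S)$. In that case $Q(S)$ is even.

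It was shown in \cite{BW20} that all the $t_{rc}$ have the same parity. We need a symmetric form of this fact.

\begin{lemma}\label{l:kappa}
All $3n^2$ line sums of the array $t(r,c,s)$ have the same parity $\kappa$. Thus $\kappa\equiv t_{rc}\equiv[z_sQ]\bmod2$ for all $r,c,s$, and $\kappa$ is the same for all conjugates of $L$.
\end{lemma}

\begin{proof}
We have $D_0\equiv D_1\bmod2$. So by \eqref{e:D1}, every line in the plane with third coordinate $s$ has sum $[z_sQ]$ modulo $2$. Passing to conjugates, the line sums within any one plane have equal parity. Planes in different directions share a line, and the result follows.
\end{proof}

\begin{theorem}\label{t:quad}
Conjecture~$\ref{cj:bw}${\rm(b)} is true.
\end{theorem}

\begin{proof}
Put $\alpha=\ee_r-\ee_{r'}$ and $\beta=\ee_c-\ee_{c'}$. By Lemma~\ref{l:kappa}, the sum in question is congruent to $D_0(\alpha,\beta,\one)$ modulo $4$. Applying \eqref{e:D1} to conjugates shows that $D_2$ and $D_3$ vanish at $(\alpha,\beta,\one)$. It therefore suffices to show that $4$ divides $D_1(\alpha,\beta,\one)$.

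Since $\alpha$ has sum zero, $\adj(M)\alpha=\sigma\adj(K)\alpha$. The integer polynomial $F=\beta^T\adj(K)\alpha$ is homogeneous of degree $n-2$, and $F(\bar S)=(-1)^nF(S)$. Pairing complementary sets gives
\begin{equation}\label{e:quad}
D_1(\alpha,\beta,\one)=[\sigma^2F]=\sum_{S\subseteq[n-1]}(-1)^{n-|S|}\big(|S|^2+(n-|S|)^2\big)F(S).
\end{equation}
If $n$ is odd then $|S|^2+(n-|S|)^2\equiv1\bmod4$ for all $S$. If $n$ is even then this factor is $2$ modulo $4$ when $|S|$ is odd, and $0$ when $|S|$ is even. In the last case $F(S)$ is even. Indeed, modulo $2$, either $\adj K(S)$ is zero or its image lies in a kernel spanned by $\one$, and $\beta\cdot\one=0$. So for even $n$ we may replace the factor by $2$ throughout. For either parity, \eqref{e:quad} is congruent modulo $4$ to a multiple of $\sum_{S\subseteq[n-1]}(-1)^{|S|}F(S)$. This sum is zero, since $F$ has degree less than $n-1$.
\end{proof}

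To deal with $E_{n-1}$ we need a result about permanents. Call a set $U\subseteq[n]$ \emph{special} for a matrix $N$ if $N\one_U$ has exactly one odd coordinate.

\begin{lemma}\label{l:special}
Let $n$ be even and $s$ be odd. Let $N$ be a $(0,1)$-matrix of order $n$ with all line sums equal to $s$.
\begin{enumerate}
\item Every special set has odd size. The number of special sets is even, and the number contained in $[n-1]$ is congruent to $\det N$ modulo $2$.
\item $\displaystyle(n-s)\per N+s\per(J-N)\equiv n\det N+\sum_{U\text{ special}}(s+|U|+2)\bmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates $m_1,\dots,m_n$ of $N\one_U$ add up to $s|U|$, which gives the first claim. For the rest of (a) we work over $\Z_2$. If $N$ is invertible then the special sets are given by the $n$ columns of $N^{-1}$. As $N^{-1}\one=\one$, an odd number of these columns end in $0$.

If $N$ is singular then the solutions of $Nx=\ee_r$, if any, form a coset of the kernel. So their number is even. The number with $x_n=0$ is also even, unless the kernel is spanned by one vector with last coordinate $1$. In that case each solvable equation has exactly one solution with $x_n=0$. The solvable equations correspond to the zero coordinates of the left null vector. This vector has even weight, since $N\one=\one$, and so it has an even number of zeros.

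For (b) we use Ryser's formula $\per N=\sum_U(-1)^{|U|}\prod_rm_r$. Put $u=|U|$ and $f(x)=\prod_r(x-m_r)$. The sets $U$ and $\bar U$ together contribute
\begin{equation}\label{e:four}
(-1)^u\Big((n-s)\big(f(0)+f(s)\big)+s\big(f(u)+f(s+u-n)\big)\Big)
\end{equation}
to the left side of (b).

Suppose that $u$ is even. Then evenly many $m_r$ are odd, and evenly many are even. If both parities occur then $4$ divides every value of $f$. Otherwise we may assume that all $m_r$ are odd, by replacing $U$ with $\bar U$ if necessary. Then $4$ divides $f(s)$ and $f(s+u-n)$, while $f(0)$ is odd and $f(u)\equiv f(0)\bmod4$. So \eqref{e:four} is $n$ modulo $4$. These pairs $\{U,\bar U\}$ correspond to the vectors in the kernel of $N$ over $\Z_2$, whose number has the parity of $\det N$.

Suppose that $u$ is odd. Then both parities occur among the $m_r$, so all values of $f$ are even. Thus \eqref{e:four} is congruent modulo $4$ to the sum of $f(s)+f(u)$ and $f(0)+f(s+u-n)$. The second of these is what the first becomes when $U$ is replaced by $\bar U$. Now $4$ divides $f(s)$ and $f(u)$ unless $U$ is special. If $U$ is special and $m_r$ is its odd coordinate, then $f(s)+f(u)\equiv(s-m_r)+(u-m_r)\equiv s+u+2\bmod4$.
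\end{proof}

\begin{theorem}\label{t:even}
If $n$ is even then, for all $i\in\{1,2,3\}$ and all rows $r$,
\[
E_n\equiv E^{(i)}\equiv2E_{n-2}\equiv(n+2)\kappa\bmod4\qquad\text{and}\qquad E_{n-1}\equiv N_r\equiv2\kappa\bmod4.
\]
Consequently, parts {\rm(a)} and {\rm(c)} of Conjecture~$\ref{cj:bw}$ are true.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the family of subsets of $[n-1]$ of odd size. Recall that $Q(\bar S)=-Q(S)$, and that $Q(S)$ is even when $|S|$ is even. Also $\per M(S)\equiv\det M(S)=|S|Q(S)\bmod2$. Hence
\[
\kappa\equiv[z_nQ]\equiv\sum_{S\in\mathcal O}Q(S)\equiv\sum_{S\in\mathcal O}\det M(S)\bmod2.
\]
Pairing complementary sets, we find that
\[
E^{(1)}=[\sigma Q]=\sum_{S\subseteq[n-1]}(-1)^{|S|}(2|S|-n)Q(S)\equiv(n+2)\kappa\bmod4.
\]
By Lemma~\ref{l:kappa} the same holds for $E^{(2)}$ and $E^{(3)}$, and then for $E_n$ by \eqref{e:signs}.

Next evaluate the forms $D_i$ at $(\ee_r,\one,\one)$. We get $D_0=E_n+N_r$, while \eqref{e:D1} and its conjugates give $D_1=E^{(1)}$, $D_3=E^{(3)}$ and $D_2\equiv n\kappa\bmod4$. So $E_n+N_r\equiv n\kappa$, and therefore $N_r\equiv2\kappa\bmod4$.

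For odd $s$ we have $\binom s2+\binom{n-s}2\equiv n/2+1\bmod2$. So \eqref{e:Ei} and the same pairing give
\begin{equation}\label{e:En2}
E_{n-2}\equiv\sum_{S\subseteq[n],\ |S|\text{ odd}}\binom{|S|}2\det M(S)\equiv(n/2+1)\kappa\bmod2.
\end{equation}

In formula \eqref{e:Ei} for $E_{n-1}$, the terms with $|S|$ even are divisible by $4$. Pair the others with their complements and apply Lemma~\ref{l:special}(b). As $s\equiv1+2\binom s2\bmod4$ for odd $s$, this gives
\[
E_{n-1}\equiv n\kappa+2\sum_{(S,U)}\binom{|S|}2+2\sum_{(S,U)}\binom{|U|}2\bmod4,
\]
where both sums are over the pairs with $S\in\mathcal O$ and $U$ special for $M(S)$. The first sum is even, by Lemma~\ref{l:special}(a). For the second, let $M'$ be the analogue of $M$ for the conjugate in which columns and symbols are interchanged. Then $M(S)\one_U=M'(U)\one_S$. So by Lemma~\ref{l:special}(a), the number of pairs with a given $U$ of odd size has the parity of $\det M'(U)$. By \eqref{e:En2} for this conjugate, the second sum is $(n/2+1)\kappa$ modulo $2$. Hence $E_{n-1}\equiv n\kappa+(n+2)\kappa\equiv2\kappa\bmod4$.

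It remains to read off the conjectures. The number of transversals with $\epsilon_i=1$ is $(E_n+E^{(i)})/2$, which is even. It is the sum of the count for the type with all signs positive and the count for one other type. Taking $i=1,2,3$ proves (a). Finally, \eqref{e:Ei} gives
\[
E_n=\sum_i(-1)^iR_i,\qquad E_{n-1}+2E_{n-2}=\sum_i(-1)^i(n-i)(n-i-2)R_i\equiv\sum_{i\text{ odd}}R_i\bmod4.
\]
When $4$ divides $n$ we have $E_{n-1}+2E_{n-2}\equiv4\kappa\equiv0\bmod4$, and (c) follows.
\end{proof}

Best and Wanless observed that, for odd $n$, an odd value of $t_{rc}$ proves that a transversal exists. We now have the same criterion for half of the even orders.

\begin{coro}
If $4$ divides $n$ and some $t_{rc}$ is odd, then the number of transversals of $L$ is $2$ modulo $4$. In particular, $L$ has a transversal.
\end{coro}

\section{Concluding remarks}\label{s:conclusion}

We have seen that parity is the only reason for a large diffuse polystochastic array to lack a transversal. We made no effort to optimise $\delta$, but our method cannot reach $\delta=1$, which would include Latin squares. The proof of Theorem~\ref{t:complete} sets aside a number of switches that is polynomial in $m$, and Lemma~\ref{l:equi} is useful only when $|B|^2$ is much smaller than $n$. For a Latin square the relevant group can have order $n$, which leaves no such room. A natural next step would be to prove Corollary~\ref{c:hyper} for $k\ge n^{\eta}$, with $\eta>0$ arbitrary. Beyond that, one can ask whether Conjecture~\ref{cj:cm} holds for all $\lambda$ above an absolute constant.

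The results of \S\ref{s:mod4} show that the patterns conjectured in \cite{BW20} for $E_n$, $E_{n-1}$, $E_{n-2}$ and $N_r$ are all controlled by the single bit $\kappa$. The computations reported there found both parities of $E_{n-1}/2$ for orders $8$, $10$ and $12$, so both values of $\kappa$ occur for those orders. It would be interesting to have a structural description of the Latin squares with $\kappa=1$.

\begin{thebibliography}{99}
\setlength{\itemsep}{0.2ex}

\bibitem{AGS09}
R.~Aharoni, A.~Georgakopoulos and P.~Spr\"ussel, Perfect matchings in $r$-partite $r$-graphs, \emph{European J. Combin.} \textbf{30} (2009), 39--42.

\bibitem{AA04}
S.~Akbari and A.~Alipour, Transversals and multicolored matchings, \emph{J. Combin. Des.} \textbf{12} (2004), 325--332.

\bibitem{Bal90}
K.~Balasubramanian, On transversals in Latin squares, \emph{Linear Algebra Appl.} \textbf{131} (1990), 125--129.

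\bibitem{BW20}
D.~Best and I.\,M.~Wanless, Parity of transversals of Latin squares, \emph{Algebr. Comb.} \textbf{3} (2020), 539--557.

\bibitem{CM18}
N.\,J.~Cavenagh and A.~Mammoliti, Balanced diagonals in frequency squares, arXiv:1802.01217 (2018).

\bibitem{EGJ20}
S.~Ehard, S.~Glock and F.~Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} \textbf{29} (2020), 868--885.

\bibitem{EW20}
F.~Eisenbrand and R.~Weismantel, Proximity results and faster algorithms for integer programming using the Steinitz lemma, \emph{ACM Trans. Algorithms} \textbf{16} (2020), Article 5.

\bibitem{GW26}
A.~Ghafari and I.\,M.~Wanless, Latin squares whose transversals intersect in unusual ways, arXiv:2607.17547 (2026).

\bibitem{GS80}
V.\,S.~Grinberg and S.\,V.~Sevast'yanov, Value of the Steinitz constant, \emph{Funct. Anal. Appl.} \textbf{14} (1980), 125--126.

\bibitem{Han17}
J.~Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 5197--5218.

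\bibitem{KKM15}
P.~Keevash, F.~Knox and R.~Mycroft, Polynomial-time perfect matchings in dense hypergraphs, \emph{Adv. Math.} \textbf{269} (2015), 265--334.

\bibitem{KM15}
P.~Keevash and R.~Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} \textbf{233} (2015), no.~1098.

\bibitem{Mon23}
R.~Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779 (2023).

\bibitem{Nat96}
M.\,B.~Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, New York, 1996.

\bibitem{New78}
M.~Newman, Combinatorial matrices with small determinants, \emph{Canad. J. Math.} \textbf{30} (1978), 756--762.

\bibitem{PPTV}
A.\,L.~Perezhogin, V.\,N.~Potapov, A.\,A.~Taranenko and S.\,Yu.~Vladimirov, Characterization of polystochastic matrices of order $4$ with zero permanent, preprint (2024).

\bibitem{Rys67}
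H.\,J.~Ryser, Neuere Probleme der Kombinatorik, \emph{Vortr\"age \"uber Kombinatorik}, Oberwolfach (1967), 69--91.

\bibitem{Tar16}
A.\,A.~Taranenko, Permanents of multidimensional matrices: properties and applications, \emph{J. Appl. Ind. Math.} \textbf{10} (2016), 567--604.

\bibitem{Wan11}
I.\,M.~Wanless, Transversals in Latin squares: a survey, in \emph{Surveys in Combinatorics 2011}, London Math. Soc. Lecture Note Ser. \textbf{392}, Cambridge Univ. Press, 2011, 403--437.

\end{thebibliography}
\end{document}
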